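\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Monotone totient sequences: a short proof]{A short proof of Tao's theorem on monotone sequences of the Euler totient function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(x)$ be the maximal size of a set of natural numbers up to $x$ along which Euler's function $\varphi$ never decreases. We give a short proof that $M(x) = (1+O(\frac{1}{\log x}))\pi(x)$. This recovers a theorem of Tao, and removes a factor $(\log\log x)^5$ from its error term. The new ingredient is a divisor-counting argument for products of two primes.
\end{abstract}

\maketitle

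\section{Introduction}

Call a set $B$ of natural numbers \emph{monotone} if $\varphi(n) \leq \varphi(n')$ for all $n<n'$ in $B$, where $\varphi$ is the Euler totient function. For a finite set $A$ of natural numbers, write $M(A)$ for the maximal size of a monotone subset of $A$, and put $M(x) \coloneqq M([x])$, where $[x]$ is the set of natural numbers up to $x$. The primes form a monotone set, so $M(x)$ is at least the number $\pi(x)$ of primes up to $x$.

Erd\H{o}s \cite{erdos} asked whether this lower bound is asymptotically sharp. Pollack, Pomerance and Trevi\~no \cite{ppt} showed that, for large $x$, the quantity $M(x)$ is at most a fixed proportion (less than one) of the number of values that $\varphi$ takes on $[x]$. The question was settled by Tao \cite[Theorem 1.1]{tao}, who proved that
\begin{equation}\label{tao-bound}
M(x) \leq \left(1+O\left(\frac{(\log\log x)^5}{\log x}\right)\right) \frac{x}{\log x}
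\end{equation}
for $x \geq 10$. His is the only earlier proof known to us. We give a simpler one, which also yields a slightly better bound.

\begin{theorem}[Main theorem]\label{thm:main}
For all $x \geq 10$,
$$ \pi(x) \leq M(x) \leq \pi(x) + O\left(\frac{x}{\log^2 x}\right). $$
In particular, since $\pi(x) = \frac{x}{\log x} + O(\frac{x}{\log^2 x})$, the bound \eqref{tao-bound} holds.
\end{theorem}

Any further gain in the order of the error term would have consequences for prime pairs; see Section \ref{obstruct}.

The proof rests on two elementary inequalities, both proved in Section \ref{prelim-sec}. The first is the new one.

\begin{proposition}[Semiprime inequality]\label{semi}
Let $y, L \geq 1$, and let $S$ be the set of products $pq \leq y$ of two primes with $L^7 < p < q$. Then $M(S) \leq 7y/L$.
\end{proposition}

The second is \cite[Proposition 1.4]{tao}, to which we add a weighted version.

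\begin{proposition}[Ratio inequality]\label{ratio}
For every $\rho > 0$,
$$ \sum_{d: \frac{\varphi(d)}{d} = \rho} \frac{1}{d} \leq 1 \qquad \text{and} \qquad \sum_{d: \frac{\varphi(d)}{d} = \rho} \frac{\log d}{d} \leq 4. $$
\end{proposition}

Here is the plan. Regard a prime as large if it exceeds a suitable power of $\log x$. Apart from a negligible set $E$, every $n \leq x$ has one of two shapes:
\begin{itemize}
\item[($A_1$)] $n = dp$, with $d$ small and $p$ a large prime;
\item[($A_2$)] $n = mpq$, with $p,q$ distinct large primes not dividing $m$.
\end{itemize}
Numbers of type $A_2$ are disposed of by applying Proposition \ref{semi} for each $m$. A monotone set of numbers of type $A_1$ breaks into a small number of runs on which $\varphi(d)/d$ is constant. By Proposition \ref{ratio} and the prime number theorem, no run can do much better than the primes in the same interval.

The division into a primary, a secondary and an exceptional set comes from \cite{tao}, as does the idea of freezing a cofactor. Our treatment of $A_1$ is Tao's, with runs taking the place of his partition into short intervals. Comparing neighbouring elements of a monotone set is in the spirit of \cite{ppt}, which works with the equation $\varphi(n)=\varphi(n+h)$.

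The main simplification concerns $A_2$ and $E$. In \cite{tao}, the secondary set is handled by reading off the approximate size of one prime factor $p$ from $\varphi(n)/n$. This calls for a dyadic decomposition, for localizing both $n$ and $p$ to short intervals, and for $p$ to be well separated from the larger prime factors of $n$. Integers with clustered prime factors must then be counted separately. They form two of the six exceptional classes in \cite{tao}, and they cause the factor $(\log\log x)^5$. Proposition \ref{semi} uses an exact identity instead of an approximation, and needs no separation between $p$ and $q$. All of these steps therefore disappear, and a single Euler product suffices to bound $E$.

\subsection{Notation and basic tools}

Both $X \ll Y$ and $X = O(Y)$ mean that $|X| \leq CY$ with $C$ absolute, and $\# A$ is the size of $A$. The letters $p,q$, with or without decorations, always stand for primes.

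A \emph{step} of a monotone set $B$ is a pair $n<n'$ of consecutive elements of $B$. Given a step, we always write
$$ h \coloneqq n'-n \geq 1, \qquad k \coloneqq \varphi(n') - \varphi(n) \geq 0, $$
and we call $h+k$ its \emph{size}.

\begin{lemma}[Large steps are rare]\label{steps}
If $B \subset [y]$ is monotone and $T>0$, then at most $2y/T$ steps of $B$ have size $T$ or more.
\end{lemma}

\begin{proof}
The sizes are the successive increments along $B$ of the function $n+\varphi(n)$, which takes values in $[0,2y]$. Hence they sum to at most $2y$.
\end{proof}

The only result quoted in the proof of Theorem \ref{thm:main} is the prime number theorem \cite[Theorem 6.9]{mv}, in the following form: there is an absolute constant $c>0$ such that
\begin{equation}\label{pnt}
\# \{ p: a \leq p \leq b \} = \int_a^b \frac{\mathrm{d}t}{\log t} + O\left( x \exp(-c\sqrt{\log x}) \right)
\end{equation}
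whenever $2 \leq a \leq b \leq x$.

\section{Proof of preliminary inequalities}\label{prelim-sec}

\begin{proof}[Proof of Proposition \ref{semi}]
We may assume $y > L^{14}$, as otherwise $S$ is empty. Let $B \subset S$ be monotone. By Lemma \ref{steps}, at most $2y/L$ steps of $B$ have size greater than $L$.

Consider a step from $n=pq$ to $n'=p'q'$ of size $h+k \leq L$, where $p<q$ and $p'<q'$. Since $\varphi(pq) = pq-(p+q)+1$, and likewise for $p'q'$, we have
$$ p'q' = pq + h, \qquad p'+q' = p+q+h-k. $$
Substituting these into $(p'-p)(q'-p) = p'q' - p(p'+q') + p^2$, we find that $q$ cancels:
\begin{equation}\label{key}
(p'-p)(q'-p) = N, \qquad \text{where } N \coloneqq kp - h(p-1).
\end{equation}
The integer $N$ is nonzero, because $N \equiv h \pmod p$ and $1 \leq h \leq L < p$. Also $|N| \leq Lp \leq L y^{1/2}$.

There are at most $L^2$ choices for $(h,k)$ and at most $y^{1/2}$ for $p$, and these choices fix $N$. By \eqref{key}, $p'-p$ is then one of the at most $4|N|^{1/2} \leq 4L^{1/2} y^{1/4}$ positive or negative divisors of $N$. This divisor determines $p'$ and $q'$, hence $n'$, and hence the step. So the number of steps of size at most $L$ does not exceed $4L^{5/2} y^{3/4}$, which is at most $4y/L$ since $y > L^{14}$. Altogether,
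\[ \# B \leq 1 + \frac{2y}{L} + \frac{4y}{L} \leq \frac{7y}{L}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{ratio}]
We first recall the standard reason why the ratio $\varphi(d)/d = \prod_{p|d} \frac{p-1}{p}$ determines the set of prime factors of $d$. Suppose that $\varphi(d)/d = \varphi(d')/d'$. Let $P$ consist of the primes dividing $d$ but not $d'$, and $P'$ of those dividing $d'$ but not $d$. Then
$$ \prod_{p \in P} (p-1) \prod_{p \in P'} p = \prod_{p \in P'} (p-1) \prod_{p \in P} p. $$
A largest element of $P \cup P'$ would divide exactly one side, so $P \cup P'$ is empty.

Thus the solutions of $\varphi(d)/d = \rho$, if there are any, are precisely the numbers with a certain set ${\mathcal P}$ of prime factors. For $s>0$ it follows that
\begin{equation}\label{product}
\sum_{d: \frac{\varphi(d)}{d} = \rho} \frac{1}{d^s} = \prod_{p \in {\mathcal P}} \frac{1}{p^s-1}.
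\end{equation}
At $s=1$ no factor exceeds $1$, which gives the first claim. At $s=\frac12$ only the factors with $p=2,3$ exceed $1$, so the product is at most $(\sqrt{2}-1)^{-1}(\sqrt{3}-1)^{-1} < 4$. As $\log d \leq d^{1/2}$, this gives the second claim.
\end{proof}

\section{Main argument}\label{main-sec}

It suffices to prove the upper bound in Theorem \ref{thm:main} for large $x$. Put
$$ L \coloneqq \log^4 x, \qquad D \coloneqq \exp(\log^{1/3} x). $$
Factor each $n \in [x]$ as
$$ n = d p_1 \cdots p_r, $$
where $p_1,\dots,p_r$ are all the primes greater than $L^7$ that divide $n$ exactly once. The cofactor $d$ is coprime to these primes, and it belongs to the set ${\mathcal D}$ of natural numbers that no prime greater than $L^7$ divides exactly once.

Let $E$ be the set of $n \in [x]$ with $n \leq x/D$ or $d > D$. Outside $E$ we have $d \leq D < x/D < n$, and so $r \geq 1$. Let $A_1$ and $A_2$ be the sets of $n \in [x] \setminus E$ with $r=1$ and $r \geq 2$ respectively. Subsets of monotone sets are monotone, so
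\begin{equation}\label{split}
M(x) \leq M(A_1) + M(A_2) + \# E.
\end{equation}

\begin{proposition}[Bound for $E$]\label{prop-e}
We have $\# E \ll x/\log^3 x$.
\end{proposition}

\begin{proof}
We use Rankin's trick:
$$ \# E \leq \frac{x}{D} + \sum_{d \in {\mathcal D}: d > D} \frac{x}{d} \leq \frac{x}{D} + \frac{x}{D^{0.01}} \sum_{d \in {\mathcal D}} \frac{1}{d^{0.99}}. $$
Since $\sum_{j \leq L^7} j^{-0.99} \ll L^{0.07} = \log^{0.28} x$, the last sum over $d$ is
$$ \prod_{p \leq L^7} \left(1 + O(p^{-0.99})\right) \prod_{p > L^7} \left(1 + O(p^{-1.98})\right) \leq \exp\left(O(\log^{0.28} x)\right). $$
The claim follows because $D^{0.01} = \exp(0.01 \log^{1/3} x)$ and $0.28 < \frac13$.
\end{proof}

\begin{proposition}[Bound for $A_2$]\label{prop-a2}
We have $M(A_2) \ll x/\log^3 x$.
\end{proposition}

\begin{proof}
Let $B \subset A_2$ be monotone. Each element of $B$ can be written as $mpq$ with $L^7 < p < q$ and $m$ coprime to $pq$. Since $\varphi(mpq) = \varphi(m)\varphi(pq)$, the products $pq$ that occur with a given $m$ form a monotone subset of $[x/m]$. By Proposition \ref{semi},
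\[ \# B \leq \sum_{m \leq x} \frac{7x}{mL} \ll \frac{x}{\log^3 x}. \qedhere \]
\end{proof}

\begin{proposition}[Bound for $A_1$]\label{prop-a1}
We have $M(A_1) \leq \pi(x) + O(x/\log^2 x)$.
\end{proposition}

\begin{proof}
Let $B \subset A_1$ be monotone. For $n = dp \in B$ we have
$$ \varphi(n) = \rho n - \varphi(d), \qquad \text{where } \rho \coloneqq \frac{\varphi(d)}{d} \leq 1. $$
We call $\rho$ the \emph{slope} of $n$. Suppose that a step from $n = dp$ to $n' = d'p'$ changes the slope from $\rho$ to $\rho' \neq \rho$. Then $|\rho'-\rho| \geq 1/(dd') \geq 1/D^2$, and so
$$ \frac{x}{D^3} \leq |\rho'-\rho|\, n = |k - \rho' h + \varphi(d') - \varphi(d)| \leq h+k+D. $$
Such a step therefore has size at least $x/(2D^3)$, and by Lemma \ref{steps} there are at most $4D^3$ of them. Cutting $B$ at these steps divides it into $O(D^3)$ runs, each of constant slope, which span disjoint subintervals of $(x/D,x]$.

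Consider a run of slope $\rho$ spanning the interval $[u,v]$. Its elements have the form $dp$ with $d \leq D$, $\varphi(d)/d = \rho$ and $u/d \leq p \leq v/d$. We apply \eqref{pnt}, whose error term is $O(x/D^5)$, once for each $d$. This bounds the number of elements in the run by
$$ \int_u^v w_\rho(t)\, \mathrm{d}t + O\left(\frac{x}{D^4}\right), \qquad \text{where } w_\rho(t) \coloneqq \sum_{d \leq D: \frac{\varphi(d)}{d} = \rho} \frac{1}{d \log(t/d)}. $$
Here $t \geq t/d \geq x/D^2 \geq x^{1/2}$, so Proposition \ref{ratio} gives
\begin{equation}\label{density}
w_\rho(t) = \sum_{d \leq D: \frac{\varphi(d)}{d} = \rho} \left( \frac{1}{d \log t} + \frac{\log d}{d \log t \log(t/d)} \right) \leq \frac{1}{\log t} + \frac{16}{\log^2 x}.
\end{equation}
Summing over the runs and using \eqref{pnt} once more, we obtain
\[ \# B \leq \int_2^x \frac{\mathrm{d}t}{\log t} + \frac{16x}{\log^2 x} + O\left(\frac{x}{D}\right) = \pi(x) + O\left(\frac{x}{\log^2 x}\right). \qedhere \]
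\end{proof}

In view of \eqref{split}, these three propositions prove Theorem \ref{thm:main}.

\section{An obstacle to improvement, and variants}\label{obstruct}

\subsection{The size of the error term}

The implied constant in Theorem \ref{thm:main} can be made explicit for large $x$. For a slope $\rho \neq 1, \frac12$, the set ${\mathcal P}$ in \eqref{product} contains an odd prime. The first sum in Proposition \ref{ratio} is then at most $\frac12$, and the identity in \eqref{density} gives $w_\rho(t) \leq 1/\log t$ for large $x$. For $\rho = 1$ we have $w_\rho(t) = 1/\log t$. For $\rho = \frac12$ the relevant $d$ are $2,4,8,\dots$, and $\sum_{j \geq 1} 2^{-j} \log 2^j = \log 4$. Finally, $\log t \log(t/d) = (1+o(1)) \log^2 x$ uniformly as $x \to \infty$. So the constant $16$ in \eqref{density} may be replaced by $\log 4 + o(1)$, and hence
$$ M(x) \leq \pi(x) + (\log 4 + o(1)) \frac{x}{\log^2 x}. $$

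Reaching an error term $o(x/\log^2 x)$ appears to be much harder. Suppose that, for all large $x$ and all $j \geq 1$ with $2^j \leq 2\log x$, only $O(x/(\log^2 x\, (\log\log x)^3))$ primes $p \leq x$ make $\lceil p/2^j \rceil$ prime. Tao \cite[\S 4.2]{tao} shows that $M(x) - \pi(x) \gg x/\log^2 x$ would follow for large $x$. The supposition contradicts the Dickson--Hardy--Littlewood conjecture, but we know of no unconditional way to refute it.

\subsection{The sum of divisors function}

The bound \eqref{tao-bound} is also proved in \cite[\S 4.4]{tao} with the sum of divisors function $\sigma$ in place of $\varphi$. Theorem \ref{thm:main} extends in the same way, given two facts established there by an argument of Shengtong Zhang, building on Erd\H{o}s. For each $\rho$, the solutions of $\sigma(d)/d = \rho$ satisfy $\sum 1/d \leq 1$, and no two of them have the same powerful part. Every powerful number is a square times a cube, so the second fact gives
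$$ \sum_{d: \frac{\sigma(d)}{d} = \rho} \frac{\log d}{d} \ll \sum_{d: \frac{\sigma(d)}{d} = \rho} \frac{1}{d^{2/3}} \leq \zeta(4/3) \zeta(2). $$
These bounds take the place of Proposition \ref{ratio}. Apart from the values of constants, two further changes are needed.
\begin{itemize}
\item In Proposition \ref{semi}, the step sizes sum to at most $3y$, since $\sigma(pq) \leq 2pq$. The identity \eqref{key} holds with $N = h(p+1) - kp$. This is again congruent to $h$ modulo $p$, and $|N| \leq 2Lp$.
\item In Proposition \ref{prop-a1}, we have $\sigma(n) = \rho n + \sigma(d)$ with $\rho = \sigma(d)/d \leq \log x$. The step sizes sum to $O(x \log x)$, and a step that changes the slope has size $\gg x/(D^3 \log x)$. There are thus $O(D^3 \log^2 x)$ runs, and the term $O(x/D)$ becomes $O(x \log^2 x/D)$, which is still negligible.
\end{itemize}
Hence the maximal size of a subset of $[x]$ along which $\sigma$ never decreases is also $\pi(x) + O(x/\log^2 x)$.

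\begin{thebibliography}{9}

\bibitem{erdos}
P. Erd\H{o}s, \emph{Some of my favourite problems in number theory, combinatorics, and geometry}, Resenhas \textbf{2} (1995), 165--186.

\bibitem{mv}
H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{ppt}
P. Pollack, C. Pomerance and E. Trevi\~no, \emph{Sets of monotonicity for Euler's totient function}, Ramanujan J. \textbf{30} (2013), 379--398.

\bibitem{tao}
T. Tao, \emph{Monotone nondecreasing sequences of the Euler totient function}, La Matematica \textbf{3} (2024), 793--820; arXiv:2309.02325.

\end{thebibliography}

\end{document}
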